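# Dynamic Approximate Shortest Paths Simplified: Counting Walks with Buffered Rank-One Additions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A batch query to a dynamic $n$-node graph names two node sets $I$ and $J$ and asks for all distances from $I$ to $J$. Van den Brand and Nanongkai [FOCS'19] showed how to answer such queries within a factor $1+\varepsilon$, with subquadratic worst-case update time and against an adaptive adversary. We give a short, self-contained proof of their main theorem, for both of its graph classes and all values of its parameters.

*One data structure:* The original proof runs a purpose-built algorithm on top of Sankowski's dynamic matrix inverse and then de-amortizes it. Our only dynamic data structure is a matrix with a buffer of pending rank-one additions. This suffices because an edge update adds at most $k+1$ outer products to the matrix that counts walks of weight at most $k$.

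*The same bounds, or slightly better:* For weighted directed graphs, the query time and one term of the update time drop by a factor $1/\varepsilon$.

## 1 Introduction

A fully dynamic distance oracle reports distances in a graph whose edges are inserted, deleted and reweighted. Single-pair, single-source and all-pairs oracles are all instances of one problem, formulated by van den Brand and Nanongkai [BN19].

**Problem 1.1 (Batch distance queries).** Preprocess an $n$-node graph $G=(V,E)$ with real edge weights in $[1,W]$ so as to support two operations.

- An *update* sets the weight of one edge to a value in $[1,W]\cup\{\infty\}$, where $\infty$ means that the edge is absent.
- A *query* $(I,J)$ asks for $\operatorname{dist}(u,v)$ for all $u\in I$ and $v\in J$.

An answer is $(1+\varepsilon)$-approximate if it lies between $\operatorname{dist}(u,v)$ and $(1+\varepsilon)\operatorname{dist}(u,v)$. Throughout, $|I|=n^{\delta_1}$, $|J|=n^{\delta_2}$ and $\lambda=\log_2(2W)$.

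**Theorem 1.2 (Main result; cf. [BN19, Theorem 1.2]).** *Let $0<s<1$, $\mu\ge0$ and $0<\varepsilon\le1$. Problem 1.1 has Monte Carlo $(1+\varepsilon)$-approximation algorithms with the following worst-case times.*

*(a) For directed weighted graphs:*

- *Preprocessing:* $\tilde O(\lambda n^{\omega+s}/\varepsilon)$.
- *Update:* $\tilde O\big(\lambda\,(n^{1.5286+s}/\varepsilon+n^{\omega(1,1,1-s)-1+2s}/\varepsilon^2+n^{\omega(1,1-s,1-s)}/\varepsilon)\big)$.
- *Query:* $\tilde O(\lambda n^{\omega(\delta_1,1-s,\delta_2)}/\varepsilon)$.

*(b) For undirected unweighted graphs:*

- *Preprocessing:* $\tilde O(n^{\omega+s})$.
- *Update:* $\tilde O\big(n^{1.5286+s}+n^{\omega(1,1,s+\mu)-\mu}/\varepsilon+n^{\omega(1,s+\mu,1-s)}/\varepsilon^2+n^{(1-s)\omega}/\varepsilon^{\omega+1}\big)$.
- *Query:* $\tilde O(n^{\omega(\delta_1,s+\mu,\delta_2)}/\varepsilon)$.

Here $\omega$ and $\omega(\cdot,\cdot,\cdot)$ are the exponents of square and rectangular matrix multiplication, and $\tilde O$ hides factors polylogarithmic in $n/\varepsilon$. Correctness holds with high probability in the usual sense: for any constant $c$ fixed in advance, the probability of any wrong answer during the first $T\ge1$ updates is $O(Tn^{-c})$. The adversary may be adaptive, that is, it may choose each operation after seeing all earlier answers.

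These are the bounds of [BN19], except that the last update term and the query time in (a) have $\varepsilon$ in place of $\varepsilon^2$.

### 1.1 Consequences and Earlier Work

**SSSP and APSP.** Everything that [BN19] derives from the theorem carries over. For example, with $s=1/3$ and the exponents of [LU18], part (a) gives update time $\tilde O(\lambda n^{1.865}/\varepsilon^2)$. This includes the time to list all distances from one source, and a single pair costs $\tilde O(\lambda n^{2/3}/\varepsilon)$. With $s=1/2$, all pairs are maintained in $\tilde O(\lambda n^{2.045}/\varepsilon^2)$ time per update.

**Later work.** We know of no proof of the full theorem other than the original. Alokhina and van den Brand [AB24] add path reporting, using the data structure of [BN19] as a black box. Van den Brand, Forster and Nazari [BFN22] obtain faster algorithms for undirected unweighted graphs by combining dynamic inverses with emulators. Exact distances in unweighted digraphs are treated in [BK23] and [BKP26]. The latter replaces the inverse by a dynamic Frobenius form, but its query time is at least linear and its dependence on $W$ is polynomial.

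**Techniques.** We keep the strategy of [BN19]: track a few distance thresholds, feed them from a slower exact structure, and handle long paths by sampling. What we remove is most of the machinery that implements it.

| In [BN19] | Here |
|---|---|
| The dynamic polynomial inverse of [San05], as extended in [BNS19], used as a black box | A buffered matrix and identity (2) |
| A second inverse algorithm for selected coefficients, with its own query and reset routines | The same buffered matrix and identity (3) |
| De-amortization by two phase-shifted copies that replay queued updates | One product computed in the background, inside the buffer |
| Random edge coefficients, self-loops and the Schwartz–Zippel lemma | Plain walk counts modulo one prime |
| Weight rounding, plus Zwick's approximate product and APSP algorithms as black boxes | One rounding lemma, used twice |

The ingredients are classical. The buffer is due to Demetrescu and Italiano [DI00], and counting modulo a random prime to King and Sagert [KS02]. The polynomial encoding of dynamic distances is Sankowski's [San05], and (2) is the Sherman–Morrison formula [SM50]. Rounding and approximate $(\min,+)$-products follow Zwick [Zwi02], sampling follows Ullman and Yannakakis [UY91], and routing through the nearest sampled node follows Roditty and Zwick [RZ12]. We prove what we need from each of these.

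## 2 Technical Overview

**Short and long paths.** Let $h\approx n^s$. A random set of $\tilde O(n/h)$ nodes cuts shortest paths into pieces of at most $h$ edges, and static matrix products join the pieces again. The dynamic part of the problem is therefore to handle paths of at most $h$ edges. After rounding, these have integer weight at most $K\approx h/\varepsilon$.

Let $N_k(u,v)$ be the number of walks from $u$ to $v$ of weight at most $k$. It is nonzero exactly when $\operatorname{dist}(u,v)\le k$. So we need access to the matrices $N_k$ for only $\tilde O(1/\varepsilon)$ geometrically spaced values of $k$.

**Split first, then buffer.** An edge update adds one outer product of polynomial vectors to the generating matrix of all walks. The algorithm of [BN19] collects $n^\mu$ such products and extracts coefficients from their sum at each query and each reset [BN19, Lemma 2.6].

We use the same convolution formula, but apply it at once to the single new product. This turns the update into at most $K+1$ ordinary rank-one additions to each $N_k$. From then on, maintaining $N_k$ has nothing to do with graphs, inverses or polynomials, and the buffer of [DI00] applies as it stands. The generating matrix itself needs only one more such buffer.

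The buffer length is now independent of $K$, and it may even be smaller than $K$. Hence the range $s>1/2$, where the choice $\mu=1-2s$ of [BN19] would be negative, needs no separate treatment.

## 3 Preliminaries

**Parameters.** We assume $n\ge2$ and fix
$$h=\lceil n^s\rceil,\qquad r=\lceil\log_2 n\rceil,\qquad \eta=\frac{\varepsilon}{2(r+10)}.$$
Then $1/\eta=\tilde O(1/\varepsilon)$ and $(1+\eta)^{r+10}\le e^{\varepsilon/2}\le1+\varepsilon$. Arithmetic on edge weights, including rounding, has unit cost.

**Matrix multiplication.** We write $M_{I,J}$ for the submatrix with rows $I$ and columns $J$, and $\mathbb I$ for the identity. Inequalities between matrices are entrywise.

An $n^a\times n^b$ by $n^b\times n^d$ product takes $O(n^{\omega(a,b,d)})$ ring operations. As in [BN19], we suppress the arbitrarily small loss in the exponent. The function $\omega(\cdot,\cdot,\cdot)$ is symmetric, and enlarging one dimension by a factor $t\ge1$ multiplies the cost by $O(t)$. Le Gall and Urrutia [LU18] show that
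$$\omega(1,\nu,1)<1+2\nu\qquad\text{for }\nu=0.5286.$$

**Polynomials.** Let $R=\mathbb F_p[X]/\langle X^{K+1}\rangle$, with the convention $X^\infty=0$. The prime $p$ and the integer $K\ge 1$ will be polynomial in $n/\varepsilon$. Thus an operation in $\mathbb F_p$ takes $\tilde O(1)$ time, and an addition or multiplication in $R$ takes $\tilde O(K)$ time [CK91].

For a vector or matrix $F$ over $R$, let $F^{[j]}$ be its coefficient of $X^j$, and let $F^{[\le k]}=\sum_{j\le k}F^{[j]}$. If all entries of a square matrix $A$ are multiples of $X$, then $A^{K+1}=0$, and so
$$(\mathbb I-A)^{-1}=\sum_{j=0}^{K}A^j=\prod_{i=0}^{\lfloor\log_2K\rfloor}\big(\mathbb I+A^{2^i}\big).\tag{1}$$
We also use (1) for $1\times1$ matrices.

**Hop estimates.** A matrix $D$ is an *$h$-hop estimate* if $D_{u,v}\ge\operatorname{dist}(u,v)$ for all $u,v$, and $D_{u,v}\le(1+\eta)^2\operatorname{dist}(u,v)$ whenever some shortest $uv$-path has at most $h$ edges. In particular, its diagonal is zero.

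## 4 Dynamic Short Hop Distances by Counting Walks

This section contains the whole dynamic part of the proof.

**Theorem 4.1 (Short hop distances).** *Let $\beta\ge0$. Put $K=\lceil3h/\eta\rceil$ for weighted digraphs and $K=h$ for unweighted ones. There is an $h$-hop estimate $D$, determined by the current graph and with finite entries at most $4nW$, that can be maintained with*

- *preprocessing time $\tilde O(\lambda Kn^\omega)$,*
- *worst-case update time $\tilde O\big(\lambda K(n^{1.5286}+n^{\omega(1,\beta,1)-\beta}/\varepsilon)\big)$, and*
- *time $\tilde O(\lambda n^{\omega(\delta_1,\beta,\delta_2)}/\varepsilon)$ to read $D_{I,J}$, or $\tilde O(\lambda|I||J|/\varepsilon)$ before the first update.*

*Reads are correct with high probability against an adaptive adversary.*

We first maintain walk counts for integer weights and then round.

### 4.1 Walk Counts for Integer Weights

**Lemma 4.2 (Walk counts).** *Let $G$ be a dynamic digraph with positive integer weights, let $p$ be a prime, and let $S\subseteq\{0,\dots,K\}$. The matrices $N_k \bmod p$ for $k\in S$ can be maintained deterministically with preprocessing time $\tilde O(Kn^\omega)$ and worst-case update time*
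$$\tilde O\big(Kn^{1.5286}+K|S|\,n^{\omega(1,\beta,1)-\beta}\big).$$
*Reading the $I\times J$ submatrix of one of them takes $\tilde O(n^{\omega(\delta_1,\beta,\delta_2)})$ time, and is a table lookup before the first update.*

The proof needs one tool.

**Lemma 4.3 (Buffered matrix; after [DI00]).** *Let $\beta\ge0$. An explicitly given $n\times n$ matrix $M$ over $\mathbb F_p$ or $R$ can be maintained under additions $M\gets M+xy^\top$, each taking $O(n^{\omega(1,\beta,1)-\beta})$ ring operations in the worst case. Reading $M_{I,J}$ takes $O(n^{\omega(\delta_1,\beta,\delta_2)})$ operations, and is a table lookup before the first addition.*

*Proof.* Group the additions into blocks of $B=\lceil n^\beta\rceil$. Let $M_i$ be the matrix after block $i$, with $M_0$ the initial matrix. The difference $M_i-M_{i-1}$ is an $n\times B$ by $B\times n$ product of the vectors received in block $i$. During block $i+1$ we compute $M_i$ from $M_{i-1}$ in a separate array, doing a $1/B$ fraction of the work with each addition. This dominates the $O(n)$ cost of storing $x$ and $y$.

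At any time, therefore, $M$ is a finished array plus at most $2B$ stored outer products. To read $M_{I,J}$, restrict the stored vectors to $I$ and $J$, compute one product with inner dimension at most $2B$, and add the entries of the array. ∎

*Proof of Lemma 4.2.* Define $A\in R^{n\times n}$ by $A_{u,v}=X^{w(u,v)}$, where $w(u,v)$ is the edge weight, and let $Z=(\mathbb I-A)^{-1}=\sum_jA^j$. Each walk of weight $d$ from $u$ to $v$ contributes $X^d$ to $Z_{u,v}$. Hence
$$N_k\equiv Z^{[\le k]}\pmod p\qquad(0\le k\le K).$$

**Preprocessing and reads.** Compute $Z$ by (1), and obtain the $N_k \bmod p$ by prefix sums. This takes $\tilde O(Kn^\omega)$ time. Store $Z$ as a buffered matrix over $R$ with parameter $\nu$. Store each $N_k$, $k\in S$, as a buffered matrix over $\mathbb F_p$ with parameter $\beta$. Lemma 4.3 gives the claims about reads.

**Update.** Suppose the weight of edge $(a,b)$ changes from $w$ to $w'$, and mark new values by primes. Then $A'=A+fe_ae_b^\top$, where $f=X^{w'}-X^w$ and $e_a,e_b$ are unit vectors. So
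$$Z'-Z=Z(A'-A)Z'=f\,(Ze_a)(e_b^\top Z').$$
Row $b$ of this equation says that $(1-fZ_{b,a})\,e_b^\top Z'=e_b^\top Z$. Since $f$ is a multiple of $X$, the scalar $1-fZ_{b,a}$ can be inverted by (1). Therefore
$$Z'=Z+xy^\top,\qquad\text{where}\quad x=Ze_a,\quad y^\top=\frac{f}{1-fZ_{b,a}}\,e_b^\top Z.\tag{2}$$
Summing the coefficients of $X^0,\dots,X^k$ in (2) gives
$$N_k'\equiv N_k+\sum_{j=0}^{k}x^{[j]}\,\big(y^{[\le k-j]}\big)^\top\pmod p.\tag{3}$$

The update reads column $a$ and row $b$ of $Z$, forms $x$ and $y$, and performs the additions in (2) and (3). The work on $Z$ takes $\tilde O(n^{1+\nu}+n^{\omega(1,\nu,1)-\nu})=\tilde O(n^{1.5286})$ operations in $R$, each costing $\tilde O(K)$ time. The prefix sums of $y$ take $\tilde O(Kn)$ time. Finally, (3) consists of at most $(K+1)|S|$ buffered additions over $\mathbb F_p$ in total. ∎

### 4.2 From Counts to Distances (Proof of Theorem 4.1)

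For an integer $m\ge1$ and a real $U\ge1$, define the set of scales
$$\Lambda(m,U)=\{2^i\eta/m:\ i\in\mathbb Z,\ 0\le i\le\log_2U\}.$$

**Lemma 4.4 (Rounding).** *Suppose that at most $m$ nonnegative reals $w_j$ have sum $d\in\{0\}\cup[1,U]$. Then for some $\Delta\in\Lambda(m,U)$, the integer $\ell=\sum_j\lceil w_j/\Delta\rceil$ satisfies $\ell\le3m/\eta$ and $\Delta\ell\le(1+\eta)d$.*

*Proof.* If $d=0$, then $\ell=0$. Otherwise take $\Delta=2^i\eta/m$ with $2^i\le d<2^{i+1}$. Both claims follow from $\ell\le d/\Delta+m$, because $d/\Delta<2m/\eta$ and $m\Delta\le\eta d$. ∎

*Proof of Theorem 4.1.* Let $\Lambda=\Lambda(h,nW)$ for weighted graphs and $\Lambda=\{1\}$ for unweighted ones. Let $S$ consist of the thresholds
$$k_0=0,\qquad k_{j+1}=\min\{K,\lfloor(1+\eta)(k_j+1)\rfloor\}.$$
Every integer $0\le\ell\le K$ has a threshold in $[\ell,(1+\eta)\ell]$. Until the cap $K$ is reached, $k_j+1$ grows by a factor of at least $1+\eta$ per step. Hence $|\Lambda|=\tilde O(\lambda)$ and $|S|=\tilde O(1/\varepsilon)$.

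**The estimate.** For $\Delta\in\Lambda$, let $N^\Delta_k$ be the walk counts after each weight $w$ is replaced by $\lceil w/\Delta\rceil$. With $\min\emptyset=\infty$, define
$$D_{u,v}=\min\{\Delta k:\ \Delta\in\Lambda,\ k\in S,\ N^\Delta_k(u,v)\ne0\}.\tag{4}$$
Every candidate $\Delta k$ is at most $4nW$. A walk of rounded weight at most $k$ has true weight at most $\Delta k$, so $D_{u,v}\ge\operatorname{dist}(u,v)$.

Now suppose a shortest $uv$-path has at most $h$ edges. At some scale $\Delta$, its rounded weight $\ell$ satisfies $\ell\le K$ and $\Delta\ell\le(1+\eta)\operatorname{dist}(u,v)$. This is Lemma 4.4 for weighted graphs and is trivial for unweighted ones. A threshold in $[\ell,(1+\eta)\ell]$ then gives $D_{u,v}\le(1+\eta)^2\operatorname{dist}(u,v)$.

**The algorithm.** Choose $q>n$, polynomial in $nK$, such that $[q,2q]$ contains at least $Kn^{c+2}$ primes. This is possible because the interval contains $\Omega(q/\log q)$ primes. Draw $p$ uniformly among them, and run Lemma 4.2 once for each $\Delta\in\Lambda$. To read $D_{I,J}$, evaluate (4) using the counts modulo $p$. The time bounds follow from Lemma 4.2.

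Fix a graph. For each finite entry of $D$, select one count that attains the minimum in (4). Call $p$ *good* for the graph if it divides none of these at most $n^2$ counts. Zero counts stay zero modulo $p$, so for good $p$ every read returns exactly $D_{I,J}$. The counted walks have at most $K$ edges, so each selected count lies in $[1,n^K]$ and has at most $K$ prime factors larger than $n$. Thus $p$ is good with probability at least $1-n^{-c}$.

**Adaptive adversaries.** Fix all random choices other than $p$, including those of the adversary and of any algorithm calling this one. Let $G_0,\dots,G_T$ be the graphs that arise if every read returns the true values (4). This sequence does not depend on $p$, so $p$ is good for all of it with probability at least $1-(T+1)n^{-c}$. In that case, by induction over the operations, the actual run produces the same graphs and all its reads are correct. ∎

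## 5 Distances Between All Pairs

We now derive Theorem 1.2 from Theorem 4.1. The tables in this section are static. They are built at the end of preprocessing and rebuilt from scratch after every update.

Write $(P\star Q)_{u,v}=\min_z(P_{u,z}+Q_{z,v})$. Our first tool is the case $m=2$ of the rounding lemma.

**Lemma 5.1 (Approximate product; after [Zwi02]).** *Let $P$ and $Q$ have dimensions at most $n$ and entries in $\{0,\infty\}\cup[1,U]$. In the time of $\tilde O(\log(2U)/\varepsilon)$ ordinary products of the same shape, we can deterministically compute a matrix $P\circledast Q$ with*
$$P\star Q\ \le\ P\circledast Q\ \le\ (1+\eta)(P\star Q).$$

*Proof.* For each $\Delta\in\Lambda(2,2U)$, replace every entry $w$ by $X^{\lceil w/\Delta\rceil}$. Multiply the two matrices modulo $X^{\lceil6/\eta\rceil+1}$ and a fixed prime in $(n,2n]$. The coefficient of $X^\ell$ in entry $(u,v)$ counts the indices $z$ with $\lceil P_{u,z}/\Delta\rceil+\lceil Q_{z,v}/\Delta\rceil=\ell$. This count is at most $n$, so it is computed exactly.

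Output the least $\Delta\ell$ with a nonzero count, or $\infty$ if there is none. Rounding up gives the lower bound, and Lemma 4.4 gives the upper bound. ∎

For the analysis, fix a shortest path $\pi_{uv}$ in the current graph for every pair at finite distance. Let $D$ be the estimate of Theorem 4.1.

**Lemma 5.2 (Hubs).** *Let $1\le g\le h$ be an integer. Let $H$ be the set of nodes, called hubs, obtained from $\lceil(c+3)(n/g)\ln n\rceil$ independent uniform draws. Let $C$ be the result of squaring $D_{H,H}$ with $\circledast$ a total of $r$ times. Given $D_{H,H}$, this takes $\tilde O(\lambda|H|^\omega/\varepsilon)$ time. With probability at least $1-n^{-c}$:*

1. *any $g$ consecutive nodes of any $\pi_{uv}$ include a hub, and*
2. *$\operatorname{dist}(x,y)\le C_{x,y}\le(1+\eta)^{r+2}\operatorname{dist}(x,y)$ for all $x,y\in H$.*

*Proof.* There are at most $n^3$ runs of $g$ consecutive nodes. Each is missed with probability at most $(1-g/n)^{(c+3)(n/g)\ln n}\le n^{-c-3}$. This gives property 1, which we now assume.

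By induction, the matrix after $i$ squarings lies between the exact $2^i$-th $\star$-power of $D_{H,H}$ and $(1+\eta)^i$ times that power. In particular, its nonzero finite entries lie in $[1,O(n^2W)]$, so Lemma 5.1 gives the time bound.

The exact $2^r$-th power is at least $\operatorname{dist}$ by the triangle inequality. For the other direction, cut $\pi_{xy}$ at its hubs. This leaves fewer than $2^r$ pieces, each a shortest path with at most $g\le h$ edges. Since $D$ has zero diagonal, entry $(x,y)$ of the exact power is at most $(1+\eta)^2\operatorname{dist}(x,y)$. Property 2 follows. ∎

We draw a new $H$ after each update, so it is independent of the current graph. We show below that properties 1 and 2, together with correct reads of $D$, make the answers for all pairs correct at once. The total error probability over $T$ updates is therefore $O(Tn^{-c})$, also for adaptive updates and queries.

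### 5.1 Weighted Directed Graphs (Proof of Theorem 1.2(a))

**Algorithm.** Run Theorem 4.1 with $\beta=1-s$, and use Lemma 5.2 with $g=h$, so that $|H|=\tilde O(n^{1-s})$. To rebuild, read $D_{V,H}$ and $D_{H,V}$, and compute $C$ and $L=D_{V,H}\circledast C$. Answer a query by the entrywise minimum
$$\min\big\{D_{I,J},\ L_{I,H}\circledast D_{H,J}\big\}.$$

**Correctness.** By the triangle inequality, no answer is too small. If $\pi_{uv}$ has at most $h$ edges, then $D_{u,v}$ is accurate enough. Otherwise $\pi_{uv}$ has a first hub $x$ and a last hub $y$, which are fewer than $h$ edges from its respective ends. The answer is then at most
$$(1+\eta)^2\,(D_{u,x}+C_{x,y}+D_{y,v})\le(1+\eta)^{r+4}\operatorname{dist}(u,v)\le(1+\varepsilon)\operatorname{dist}(u,v).$$

**Time.** Here $K=\tilde O(n^s/\varepsilon)$. Theorem 4.1 takes $\tilde O(\lambda n^{\omega+s}/\varepsilon)$ time for preprocessing, and its update time is
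$$\tilde O\big(\lambda\,(n^{1.5286+s}/\varepsilon+n^{\omega(1,1,1-s)-1+2s}/\varepsilon^2)\big).$$
The reads and products of a rebuild take $\tilde O(\lambda n^{\omega(1,1-s,1-s)}/\varepsilon)$ time, which also fits in the preprocessing bound. A query consists of one read and one product, each taking $\tilde O(\lambda n^{\omega(\delta_1,1-s,\delta_2)}/\varepsilon)$ time. ∎

### 5.2 Unweighted Undirected Graphs (Proof of Theorem 1.2(b))

If $\varepsilon<n^{-s}$, the claimed preprocessing and update bounds both exceed $n^\omega$. We can then recompute after each update with Seidel's algorithm, which finds all distances of an undirected unweighted graph in $\tilde O(n^\omega)$ time [Sei95]. So assume $\varepsilon\ge n^{-s}$.

**Algorithm.** Treat each edge as two arcs. Run the unweighted case of Theorem 4.1 with $\beta=s+\mu$. Use Lemma 5.2 with $g=\lceil\eta h\rceil$, so that $|H|=\tilde O(n^{1-s}/\varepsilon)$.

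To rebuild, read $D_{V,H}$ and compute $C$. For each node $u$, record $\rho_u=\min_{x\in H}D_{u,x}$ and a hub $x_u$ attaining this minimum. For a query, read $D_{I,J}$ and answer each pair $(u,v)$ by
$$\min\big\{D_{u,v},\ \rho_u+C_{x_u,x_v}+\rho_v\big\}.$$

**Correctness.** By symmetry and the triangle inequality, no answer is too small. Let $d=\operatorname{dist}(u,v)$ be finite. If $d\le h$, then $D_{u,v}$ is accurate enough.

Otherwise both the first $g$ and the last $g$ nodes of $\pi_{uv}$ include a hub. So each of $u$ and $v$ is within distance $g-1<\eta d$ of a hub, and $\rho_u,\rho_v\le(1+\eta)^2\eta d\le2\eta d$. It follows that $\operatorname{dist}(x_u,x_v)\le(1+4\eta)d$. The answer is therefore at most
$$4\eta d+(1+\eta)^{r+2}(1+4\eta)d\le(1+\eta)^{r+10}d\le(1+\varepsilon)d.$$

**Time.** Here $K=h$ and $\lambda=1$. Theorem 4.1 gives the claimed query time, and its update time is
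$$\tilde O\big(n^{1.5286+s}+n^{\omega(1,1,s+\mu)-\mu}/\varepsilon\big).$$
Reading and scanning $D_{V,H}$ takes $\tilde O(n^{\omega(1,s+\mu,1-s)}/\varepsilon^2)$ time, and computing $C$ takes $\tilde O(n^{(1-s)\omega}/\varepsilon^{\omega+1})$ time.

Initializing Theorem 4.1 takes $\tilde O(n^{\omega+s})$ time. In the first build, reads are table lookups and $|H|\le n$, so that build takes $\tilde O(n^\omega/\varepsilon)=\tilde O(n^{\omega+s})$ time. ∎

## 6 Open Problems

The matrix $Z$ serves only to supply one row and one column per update, yet it causes the term $n^{1.5286+s}$. Can these two vectors be obtained faster, perhaps with ideas from [BKP26]?

The proof uses randomness only for the prime and the hubs. We do not know whether the bounds of Theorem 1.2(a) can be achieved deterministically.
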